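# A Short Proof of the Oracle Rate of Hard Thresholding Pursuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Li, Liu, Wang and Yin (2025) showed that Hard Thresholding Pursuit (HTP) attains the oracle rate $\sigma(s^*/n)^{1/2}$ when all nonzero coefficients exceed $(1+3\epsilon)\sigma\{2\log(p/s^*)/n\}^{1/2}$. We give a self-contained proof of about one page. The noise is clipped just below the signal level. The clipped part is absorbed by the error being bounded, and the remainder has the size of the oracle error. The proof gives explicit constants, allows any sparse starting point, and needs a restricted isometry constant of order $\epsilon$ instead of $\epsilon^2$. The same deterministic lemma also yields exact support recovery and a bound for general signals.

## 1 Introduction

Suppose that we observe
$$y=X\beta^*+\xi ,$$
where $X\in\mathbb R^{n\times p}$ is fixed, $\xi$ is sub-Gaussian with scale $\sigma$, and $\beta^*$ has support $S^*$ of size $s^*\ge1$. Least squares on $S^*$ has error of order $\sigma(s^*/n)^{1/2}$. When $S^*$ is unknown, the worst-case error is larger by a factor $\{\log(p/s^*)\}^{1/2}$.

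HTP (Foucart, 2011) alternates between selecting $s$ coordinates and fitting least squares on them. The main theorem of Zhang et al. (2025), their Theorem 3, says that HTP removes the logarithmic factor under a sharp beta-min condition. This paper gives a short proof of that theorem.

### 1.1 Main results

The simplest case reads as follows.

**Proposition 1.** *Let $0<\epsilon<1$. Suppose that the restricted isometry constant satisfies $\delta_{3s^*}\le\epsilon/(10+15\epsilon)$ and that $\min_{i\in S^*}|\beta_i^*|\ge(1+3\epsilon)\sigma\{2\log(p/s^*)/n\}^{1/2}$. With probability at least $1-e^{-s^*/2}-(s^*/p)^{2\epsilon}$, HTP with $s=s^*$, started at zero, has output satisfying*
$$\|\hat\beta-\beta^*\|\le\frac{42}{\epsilon}\,\sigma\Big(\frac{s^*}{n}\Big)^{1/2}.$$

Theorem 1 is the full statement. It covers every $s\ge s^*$ and every iteration, and contains both halves of the theorem of Zhang et al.

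The proof rests on one observation. HTP misses a true coordinate only by selecting a false one in its place. If the noise on false coordinates is at most $\mu$, then $m$ such exchanges involve noise of norm at most $\mu\sqrt m$. If every signal exceeds $\mu/(1-\eta)$, this is at most $1-\eta$ times the norm of the missed signals, so it can be moved to the left side of the inequality. Only the noise in excess of $\mu$ remains, together with the noise on $S^*$.

### 1.2 Related literature and comparison

Building on Butucea et al. (2018), Ndaoud (2019) showed that the minimax risk drops to the oracle rate at the signal level $\sigma\{2\log(p/s^*)/n\}^{1/2}$. Bellec (2018) showed that convex penalized estimators do not share this improvement. Ndaoud (2020) attained it in regression by iterative thresholding at prescribed levels, and Liu et al. (2025) analysed a two-stage method of this kind under double sparsity. Support recovery by HTP was studied by Shen and Li (2017) and Yuan et al. (2018).

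The closest work is Zhang et al. (2025). Their theorem starts from a minimax optimal estimator and treats two ranges of $s$. Their appendix was not available to us, so our comparison is with the statements and strategy in their main text. We use none of their results.

Our ingredients have the following origins.

- The division of an iteration into selection and refitting, and the comparison of missed with false coordinates, are due to Foucart (2011).
- The expected squared excess of noise over a threshold is the risk of soft thresholding at zero (Donoho and Johnstone, 1994). Sun and Zhang (2013) and Feng and Zhang (2019) use it for penalized regression at levels of order $\{\log(p/s^*)/n\}^{1/2}$.
- The Gaussian averaging in (B.4) is the device of Hsu et al. (2012).
- Centring at the oracle estimator appears in Fan et al. (2014) and in Zhang et al. (2025). Appendix C.3 is a standard complexity-penalty argument (Birgé and Massart, 2001; Verzelen, 2012).

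What we add is the absorption step (B.2), which carries the sharp signal level through Foucart's argument.

### 1.3 Main contributions

- We prove the oracle rate from two deterministic inequalities and two applications of Markov's inequality. The proof uses no union bound over supports, no order statistics and no estimate of the data-dependent threshold. It has no preliminary phase and is the same for all $s$.
- We show that exact recovery, the gap used to select $s^*$, and the bound for general signals come from the same lemma with different reference vectors.

### 1.4 Organization

Section 2 states the two lemmas. Section 3 gives the oracle rate, exact recovery and adaptation, and Section 4 treats general signals. Section 5 concludes. Appendix A is a road map, **Appendix B is the entire proof of the main theorem**, and Appendix C proves the further results.

### 1.5 Notations

We write $\|\cdot\|$ for the Euclidean or spectral norm. The vector $v_T$ agrees with $v$ on $T$ and is zero elsewhere. The matrix $X_T$ consists of the columns in $T$, and $P_T$ is the projection onto their span. Every column of $X$ has norm $\sqrt n$. Put
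$$\Phi=X^\top X/n-I_p,\qquad \Xi=X^\top\xi/n,\qquad \delta_k=\max_{|T|\le k}\|\Phi_{TT}\|,$$
$$\lambda=\min_{i\in S^*}|\beta_i^*|,\qquad L=\log(p/s^*),\qquad \omega=\sigma(2\log p/n)^{1/2}.$$
Thus $\delta_k$ is the restricted isometry constant of order $k$, and
$$\|(\Phi v)_T\|\le\delta_k\|v\|\quad\text{whenever }|T\cup\operatorname{supp}v|\le k.\tag{1}$$
Throughout, $0<\epsilon<1$.

## 2 A deterministic bound for HTP

### 2.1 HTP algorithm

Let $\mathcal T_s$ keep the $s$ entries of largest magnitude and set the others to zero. From a vector $\beta^0$ with at most $s$ nonzero entries, HTP computes
$$z^t=\beta^t+X^\top(y-X\beta^t)/n,\qquad S^{t+1}=\operatorname{supp}\mathcal T_s(z^t),\qquad \beta^{t+1}=\operatorname*{arg\,min}_{\operatorname{supp}\beta\subseteq S^{t+1}}\|y-X\beta\|.$$
Ties are broken by a fixed rule, so the sequence is eventually periodic. The output $\hat\beta^{(s)}$ is the first value taken infinitely often when $\beta^0=0$. If the usual stopping rule $S^{t+1}=S^t$ is triggered, this is the usual output. All bounds below apply to $\hat\beta^{(s)}$ with the term containing $3^{-t}$ deleted.

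**Assumption 1.** $E\exp\langle a,\xi\rangle\le\exp(\sigma^2\|a\|^2/2)$ for every $a\in\mathbb R^n$.

**Assumption 2.** $\delta_{3s}\le\epsilon/(10+15\epsilon)$.

Assumption 1 gives the usual tail bound $\mathrm{pr}(|\langle a,\xi\rangle|>x)\le2\exp\{-x^2/(2\sigma^2\|a\|^2)\}$. Assumption 2 is weaker than the condition $\delta_{3s}<\min(\epsilon^2,0.005)$ of Zhang et al. Indeed, theirs gives $\delta_{3s}/\epsilon<\sqrt{0.005}$, and hence $10\delta_{3s}/\epsilon+15\delta_{3s}<0.79$.

### 2.2 $\ell_2$ error bounds

The first lemma compares the iterates with a reference vector $b$.

**Lemma 1.** *Let $b$ have support $A$ of size $s-\tau$, where $\tau\ge0$. Write $g=X^\top(y-Xb)/n$ as $g=u+r$. Suppose that, for some $\eta\in(0,1]$ and $\mu,R\ge0$,*
$$u_A=0,\qquad \|u\|_\infty\le\mu\le(1-\eta)\min_{i\in A}|b_i|,\qquad \max_{|T|\le2s}\|r_T\|\le R,\qquad \delta_{3s}\le\eta/10 .$$
*Then, for all $t\ge0$,*
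$$\|\beta^t-b\|\le3^{-t}\|\beta^0-b\|+\frac{7R}{\eta}+\frac53\,\mu\sqrt\tau .$$

The bounded part $u$ is therefore paid for only on the $\tau$ surplus coordinates. The second lemma shows that the remainder of the noise is small.

**Lemma 2.** *Let Assumption 1 hold. Fix a set $A$ of size $k\ge1$, suppose that $\delta_k\le1/4$, and put $\mu=(1+\epsilon)\sigma\{2\log(p/k)/n\}^{1/2}$. Let $u_A=0$, and for $j\notin A$ let $u_j$ be $\Xi_j$ clipped to $[-\mu,\mu]$. Then $r=\Xi-u$ satisfies*
$$\mathrm{pr}\{\|r\|>3\sigma(k/n)^{1/2}\}\le e^{-k/2}+(k/p)^{2\epsilon},\qquad E\|r\|^2\le5\sigma^2k/n .$$

## 3 Oracle rate under the beta-min condition

### 3.1 Oracle estimation rate

**Theorem 1 (Oracle estimation rate).** *Let $s=s^*+\tau$ with $\tau\ge0$. Suppose that Assumptions 1 and 2 hold and that $\lambda\ge(1+3\epsilon)\sigma(2L/n)^{1/2}$. With probability at least $1-e^{-s^*/2}-(s^*/p)^{2\epsilon}$, simultaneously for all $s$-sparse $\beta^0$ and all $t\ge0$,*
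$$\|\beta^t-\beta^*\|\le3^{-t}\|\beta^0-\beta^*\|+\frac{42}{\epsilon}\,\sigma\Big(\frac{s^*}n\Big)^{1/2}+5\sigma\Big(\frac{\tau L}n\Big)^{1/2}.\tag2$$
*In particular, if $\|\beta^0-\beta^*\|\le C_1\sigma(s^*L/n)^{1/2}$, then on the same event:*

*(a) for $\tau\le s^*/L$ and $t\ge\log(C_1^2L)$, we have $\|\beta^t-\beta^*\|<(48/\epsilon)\,\sigma(s^*/n)^{1/2}$;*

*(b) for $\tau>s^*/L$ and $t\ge\log(C_1^2s^*/\tau)$, we have $\|\beta^t-\beta^*\|<(48/\epsilon)\,\sigma(\tau L/n)^{1/2}$.*

Parts (a) and (b) are the two assertions of Theorem 3 of Zhang et al., with
$$C_{1,\epsilon}=C_1,\qquad C_{2,\epsilon}=48/\epsilon,\qquad C_{3,\epsilon}=1/2,\qquad C_{4,\epsilon}=2\epsilon .$$
The bounds are uniform in $\beta^*$, and $\beta^0$ may depend on the data. Their sample size assumption and their restriction $\tau\le3s^*$ are not needed.

**Remark 1.** Zhang et al. describe the noise as sub-Gaussian with scale parameter $\sigma^2$, but display only the tail bound $\mathrm{pr}(|\xi_i|>x)\le2e^{-x^2/(2\sigma^2)}$. Their parameter space is also written with $\|\beta^*\|_0\le s^*$. We take the scale in the sense of Assumption 1, and $s^*=|S^*|$. Both readings are forced, since the theorem is false otherwise (Appendix C.5). For independent centred errors satisfying only the tail bound, Assumption 1 holds with $\sigma$ multiplied by a universal constant (Vershynin, 2018, Proposition 2.5.2).

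**Corollary 1.** *In case (a), on the same event, $|S^t\,\Delta\,S^*|\le\{1+(48/\epsilon)^2\}s^*/L$ for $t\ge1$. Moreover, for every $\tau$ the hypotheses of Theorem 1 give*
$$\big(E\|\hat\beta^{(s)}-\beta^*\|^2\big)^{1/2}\le\frac{32}\epsilon\,\sigma\Big(\frac{s^*}n\Big)^{1/2}+5\sigma\Big(\frac{\tau L}n\Big)^{1/2}.$$

The first statement is Corollary 2 of Zhang et al. The second gives the oracle rate in expectation, the form in which Ndaoud (2019) states the lower bound.

### 3.2 Exact support recovery and adaptation

Let $\tilde\beta$ be the least-squares estimator on $S^*$.

**Theorem 2 (Exact recovery).** *Let $s=s^*+\tau$ with $\tau\ge0$. Suppose that Assumptions 1 and 2 hold and that $\lambda\ge(2+2\epsilon)\omega$. Put $\mu=(1+\epsilon/2)\omega$. On an event of probability at least $1-2p^{-\epsilon/2}$, which does not depend on $s$ or $\beta^0$,*
$$\|\tilde\beta-\beta^*\|_\infty\le\mu,\qquad \|\beta^t-\tilde\beta\|\le3^{-t}\|\beta^0-\tilde\beta\|+\tfrac53\mu\sqrt\tau\quad(t\ge0).$$
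*If $\tau=0$, then $S^t=S^*$ and $\beta^t=\tilde\beta$ for all $t\ge1$ with $3^{-t}\|\beta^0-\tilde\beta\|<\omega$.*

Let $\lambda_{s,t}$ be the $s$-th largest absolute entry of $\beta^t$ when HTP is run with size $s$. This quantity drops as soon as $s$ exceeds $s^*$.

**Corollary 2.** *Let Assumption 1 hold, and suppose that $\lambda\ge4\omega$ and $\delta_{12s^*}\le1/65$. With probability at least $1-2p^{-1/10}$, whenever $t\ge1$ and $3^{-t}\|\beta^0-\tilde\beta\|\le\omega/15$,*
$$\lambda_{s^*,t}\ge\lambda-1.1\,\omega,\qquad \lambda_{s,t}\le1.9\,\omega\quad(s^*<s\le4s^*).$$

These statements correspond to Theorem 4, Corollary 3 and Theorem 5 of Zhang et al. From a minimax optimal start, the conditions on $t$ hold after $O(1+\log s^*)$ steps.

Their full-adaptive procedure, in the threshold form analysed in their Section 3.2, uses this gap. Write $\psi(s)=s\log(p/s)$, and fix constants $K,K_1,K_2$.

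1. Let $\hat s$ minimize $\log\|y-X\hat\beta^{(s)}\|^2+K\psi(s)/n$ over $1\le s\le s_{\max}$. Put $\hat\sigma^2=\|y-X\hat\beta^{(\hat s)}\|^2/n$.
2. Let $\tilde s$ be the largest $s\in[\hat s/2,2\hat s]$ for which $\hat\beta^{(s)}$ has $s$ entries of magnitude at least $K_1\hat\sigma(2\log p/n)^{1/2}$. If there is none, put $\tilde s=\hat s$.
3. Return $\hat\beta=\hat\beta^{(\tilde s)}$ if $\|\hat\beta^{(\tilde s)}-\hat\beta^{(\hat s)}\|^2\le K_2\hat\sigma^2\psi(\hat s)/n$. Otherwise return $\hat\beta=\hat\beta^{(\hat s)}$.

**Theorem 3 (Adaptation).** *Let Assumption 1 hold with i.i.d. errors of variance $\theta\sigma^2$, where $\theta\in(0,1]$ is fixed. Fix $K\ge400/\theta$, $K_1\ge2/\sqrt\theta$ and $K_2\ge50K/\theta$. Suppose that*
$$s^*\le s_{\max}\le p/8,\qquad n\ge K\psi(s_{\max}),\qquad \delta_{12s^*}\le1/65,\qquad \lambda\ge(\sqrt{10K}+K_1)\,\omega .$$
*If $p\to\infty$ and $s^*\log p/n\to0$, then with probability tending to one $\hat\beta=\tilde\beta$ and $\operatorname{supp}\hat\beta=S^*$. If also $s^*\to\infty$, then $\|\hat\beta-\beta^*\|\le3\sigma(s^*/n)^{1/2}$ with probability tending to one.*

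The procedure uses neither $s^*$ nor $\sigma$. For Gaussian noise, $\theta=1$.

## 4 Analysis of general signals

We now allow weak coefficients. Let $S_1^*$ be a fixed set of $k\ge1$ indices in $S^*$ on which $|\beta_i^*|\ge(1+3\epsilon)\sigma\{2\log(p/k)/n\}^{1/2}$, and put $S_2^*=S^*\setminus S_1^*$.

**Theorem 4.** *Let $s=k+\tau$ with $\tau\ge0$. Suppose that Assumptions 1 and 2 hold and that $\delta_{s^*}\le1/10$. With probability at least $1-e^{-k/2}-(k/p)^{2\epsilon}$, for all $t\ge0$,*
$$\|\beta^t-\beta^*\|\le3^{-t}\|\beta^0-\beta^*_{S_1^*}\|+\frac{42}\epsilon\,\sigma\Big(\frac kn\Big)^{1/2}+5\sigma\Big\{\frac{\tau\log(p/k)}n\Big\}^{1/2}+\frac{17}\epsilon\|\beta^*_{S_2^*}\| .$$

For $\tau=0$ this is the error bound in Proposition 1 and Theorem 6 of Zhang et al.

## 5 Conclusion and Discussion

The oracle rate of HTP follows from the classical analysis of the algorithm once the noise is clipped below the signal level. Changing the reference vector then gives exact recovery and the bound for general signals.

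We have not treated the adaptation results of Zhang et al. that assume no beta-min condition. Nor have we analysed the ratio rule that replaces step 2 in their numerical implementation. Their main theorem involves neither.

## Appendix A. Road map of the proofs

Lemma 1 is applied three times.

| Result | Reference vector $b$ | Bounded part $u$ | Remainder |
|---|---|---|---|
| Theorem 1 | $\beta^*$ | clipped noise | bounded by Lemma 2 |
| Theorem 2 | $\tilde\beta$ | all of $g$ | zero |
| Theorem 4 | $\beta^*_{S_1^*}$ | clipped noise | as in Lemma 2, plus the weak signals |

Corollary 2 and Theorem 3 are deduced from Theorem 2.

## Appendix B. Proof of the main theorem

### B.1 Proof of Lemma 1

Write $\delta=\delta_{3s}$, $h=\beta^t-b$, $h'=\beta^{t+1}-b$, $S=S^{t+1}$ and $z=z^t$. Then
$$z=b+u+e,\qquad\text{where } e=r-\Phi h .$$
Let $M=A\setminus S$ be the set of missed coordinates. By the hypothesis on $\mu$,
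$$\mu\sqrt{|M|}\le(1-\eta)\|b_M\|.\tag{B.1}$$

*Selection.* There is a set $F\subseteq S\setminus A$ with $|F|\le|M|$ and $\|z_M\|\le\|z_F\|$. Indeed, if $|S|=s$, then $|S\setminus A|=|M|+\tau$, and any $|M|$ of these indices will do. If $|S|<s$, then $z_M=0$ and we take $F=\emptyset$.

We have $z_M=b_M+e_M$ and $z_F=u_F+e_F$. Hence, by (B.1) and (1),
$$\|b_M\|\le\mu\sqrt{|M|}+\|e_F\|+\|e_M\|\le(1-\eta)\|b_M\|+\sqrt2\,(R+\delta\|h\|).$$
Here $M$ and $F$ are disjoint, $|M\cup F|\le 2s$, and $M\cup F\cup\operatorname{supp}h$ lies in $A\cup S\cup\operatorname{supp}\beta^t$, which has size at most $3s$. Absorbing the first term gives
$$\eta\|b_M\|\le\sqrt2\,(R+\delta\|h\|).\tag{B.2}$$

*Refitting.* The normal equations say that $(g-h'-\Phi h')_S=0$. Off $S$ we have $h'=-b_M$. Thus
$$h'=g_S-(\Phi h')_S-b_M .$$
By (B.1), $\|g_S\|\le R+\mu\sqrt{|M|+\tau}\le R+\|b_M\|+\mu\sqrt\tau$. So (1) and (B.2) give
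$$(1-\delta)\|h'\|\le2\|b_M\|+R+\mu\sqrt\tau\le\frac{3\delta}\eta\|h\|+\frac{4R}\eta+\mu\sqrt\tau.\tag{B.3}$$
Since $\delta\le\eta/10\le1/10$, this yields $\|h'\|\le\frac13\|h\|+\frac{10}9(4R/\eta+\mu\sqrt\tau)$. Summing the geometric series proves the lemma. ∎

### B.2 Proof of Lemma 2

Put $\nu^2=\sigma^2/n$. By construction,
$$\|r\|^2=\|\Xi_A\|^2+\sum_{j\notin A}(|\Xi_j|-\mu)_+^2 .$$

*Off $A$.* The tail bound for $\Xi_j$ and the inequality $(\mu+x)^2\ge\mu^2+x^2$ give
$$E(|\Xi_j|-\mu)_+^2\le\int_0^\infty4x\,e^{-(\mu^2+x^2)/(2\nu^2)}\,dx=4\nu^2e^{-\mu^2/(2\nu^2)}\le4\nu^2(k/p)^{1+2\epsilon}.$$
By Markov's inequality, the sum exceeds $4k\nu^2$ with probability at most $(k/p)^{2\epsilon}$.

*On $A$.* Let $W$ be a random vector in a $d$-dimensional Euclidean space with $Ee^{\langle a,W\rangle}\le e^{v\|a\|^2/2}$ for all $a$. Let $\gamma$ be an independent standard Gaussian vector in that space. Then
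$$Ee^{\|W\|^2/(4v)}=Ee^{\langle\gamma,W\rangle/\sqrt{2v}}\le Ee^{\|\gamma\|^2/4}=2^{d/2},\quad\text{so}\quad\mathrm{pr}(\|W\|^2>4vx)\le2^{d/2}e^{-x}.\tag{B.4}$$
This applies to $W=\Xi_A$ with $d=k$ and $v=5\nu^2/4\ge(1+\delta_k)\nu^2$. Taking $x=k$ gives $\mathrm{pr}(\|\Xi_A\|^2>5k\nu^2)\le e^{-k/2}$.

Adding the two parts proves the tail bound. The bound on the mean follows because $E\Xi_j^2\le\nu^2$. ∎

### B.3 Proof of Theorem 1

Take $b=\beta^*$, so that $g=\Xi$. Take $u$, $r$ and $\mu$ from Lemma 2 with $A=S^*$, and put $\eta=2\epsilon/(1+3\epsilon)\ge\epsilon/2$. Then $\mu\le(1-\eta)\lambda$ and $\delta_{3s}\le\eta/10$. With the stated probability, $\|r\|\le3\sigma(s^*/n)^{1/2}$. Lemma 1 now gives (2), because $\frac53\sqrt2\,(1+\epsilon)<5$.

Finally, $3^{-t}\le e^{-t/2}$. So the first term of (2) is at most $\sigma(s^*/n)^{1/2}$ in case (a), where $\tau L\le s^*$. It is at most $\sigma(\tau L/n)^{1/2}$ in case (b), where $s^*<\tau L$. Both claims follow from $42/\epsilon+6<48/\epsilon$. ∎

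## Appendix C. Proofs of the further results

### C.1 Proof of Corollary 1

Let $m=|S^*\setminus S^t|$. Then $2m\sigma^2L/n\le m\lambda^2\le\|\beta^t-\beta^*\|^2$ and $|S^t\,\Delta\,S^*|\le2m+\tau$. Part (a) gives the first claim.

For the second, apply Lemma 1 as in B.3 with the random value $R=\|r\|$. Take $L^2$ norms and use $E\|r\|^2\le5\sigma^2s^*/n$ and $14\sqrt5<32$. ∎

### C.2 Proofs of Theorem 2 and Corollary 2

Take $b=\tilde\beta$. Then $g=X^\top(I-P_{S^*})\xi/n$ vanishes on $S^*$. Consider the $p$ variables $g_j$ for $j\notin S^*$ and $\tilde\beta_i-\beta_i^*$ for $i\in S^*$. Each has the form $\langle a,\xi\rangle$ with $\|a\|^2\le1/\{n(1-\delta_{s^*})\}$.

Assumption 2 gives $(1-\delta_{s^*})(1+\epsilon/2)^2\ge1+\epsilon/2$. Hence all $p$ variables are bounded in absolute value by $\mu$ with probability at least $1-2p^{-\epsilon/2}$. On this event, $|\tilde\beta_i|\ge(1+3\epsilon/2)\omega$ for $i\in S^*$. Lemma 1 with $u=g$, $R=0$ and $\eta=2\epsilon/(2+3\epsilon)$ gives the stated bound.

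If $\|\beta^t-\tilde\beta\|<\omega$, no coordinate of $S^*$ is missed. For $\tau=0$ this forces $S^t=S^*$, and so $\beta^t=\tilde\beta$. This proves Theorem 2.

For Corollary 2, take $\epsilon=1/5$, so that $\mu=1.1\,\omega$. For $s=s^*$ we have $\beta^t=\tilde\beta$, which gives the first bound. For $s>s^*$, at least $\tau$ of the $s$ largest entries of $\beta^t$ lie outside $S^*$. Hence
$$\lambda_{s,t}\le\|\beta^t-\tilde\beta\|/\sqrt\tau\le(1/15+11/6)\,\omega=1.9\,\omega.\qquad∎$$

### C.3 Proof of Theorem 3

On $(0,p/8]$ the function $\psi$ is increasing, with $\psi(s)\ge2s$ and $\psi(s/2)\le\frac34\psi(s)$. Apply (B.4) to $P_{S\cup S^*}\xi$ with $v=\sigma^2$, $d\le2s$ and $x=3\psi(s)$, for all sets $S$ of size $s\in[s^*,s_{\max}]$. The total failure probability is at most
$$\sum_s(2ep/s)^se^{-3\psi(s)}\le\sum_se^{-\psi(s)}\le p^{-1/2}.$$
The last step uses $\psi(s)\ge s+\frac12\log p$. Enlarging $S$ if necessary, we obtain
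$$\|P_{S\cup S^*}\xi\|^2\le12\sigma^2\psi(\max\{|S|,s^*\})\qquad\text{for all }|S|\le s_{\max}.$$
Also $\|\xi\|^2/(n\sigma^2)\to\theta$ in probability, by Chebyshev's inequality. We may therefore assume the last display, the bounds $\theta n\sigma^2/2\le\|\xi\|^2\le2n\sigma^2$, and the event of Theorem 2 with $\epsilon=1/5$. In particular, $\hat\beta^{(s^*)}=\tilde\beta$.

*Step 1 locates $s^*$.* Put $h=\hat\beta^{(\hat s)}-\beta^*$, $m=\max(\hat s,s^*)$ and $x=K\{\psi(s^*)-\psi(\hat s)\}/n\in[-1,1]$. Comparing the criterion at $\hat s$ and $s^*$ gives
$$\|\xi-Xh\|^2\le e^x\|y-X\tilde\beta\|^2\le e^x\|\xi\|^2 .$$
Since $2\langle\xi,Xh\rangle\le\frac12\|Xh\|^2+24\sigma^2\psi(m)$, it follows that
$$\tfrac12\|Xh\|^2\le24\sigma^2\psi(m)+(e^x-1)\|\xi\|^2.\tag{C.1}$$
If $\hat s>2s^*$, then $e^x-1\le x/2\le-K\psi(\hat s)/(8n)$. The right side of (C.1) is then at most $(24-\theta K/16)\sigma^2\psi(\hat s)<0$, which is impossible. So $\hat s\le2s^*$.

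Now $\psi(m)\le2\psi(s^*)$ and $e^x-1\le2K\psi(s^*)/n$. Hence (C.1) and the bound on $\delta_{3s^*}$ give
$$\|Xh\|^2\le9K\sigma^2\psi(s^*),\qquad \|h\|^2\le10K\sigma^2\psi(s^*)/n\le s^*\lambda^2/2 .$$
At most $s^*/2$ signals are therefore missed, so $\hat s\ge s^*/2$. Thus $s^*\in[\hat s/2,2\hat s]$ and $2\hat s\le4s^*$.

*Step 2 selects $s^*$.* We have $|\hat\sigma-\|\xi\|/\sqrt n|\le\|Xh\|/\sqrt n=o(\sigma)$, so $\hat\sigma/\sigma\to\sqrt\theta$ in probability. With probability tending to one, the threshold lies strictly between $1.9\,\omega$ and $\lambda-1.1\,\omega$. Corollary 2 then gives $\tilde s=s^*$.

*Step 3 accepts it.* We have $\|\tilde\beta-\beta^*\|^2\le\frac{65}{64}\|P_{S^*}\xi\|^2/n\le13\sigma^2\psi(s^*)/n$ and $\psi(s^*)\le2\psi(\hat s)$. Therefore
$$\|\tilde\beta-\hat\beta^{(\hat s)}\|^2\le(20K+26)\,\sigma^2\psi(s^*)/n\le42K\sigma^2\psi(\hat s)/n .$$
This is at most $K_2\hat\sigma^2\psi(\hat s)/n$ with probability tending to one, and then $\hat\beta=\tilde\beta$.

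Finally, (B.4) gives $\|P_{S^*}\xi\|^2\le4\sigma^2s^*$ except with probability $e^{-s^*/2}$, which proves the last claim. ∎

### C.4 Proof of Theorem 4

Take $b=\beta^*_{S_1^*}$ and put $w=\beta^*_{S_2^*}$. Then $g=\Xi+X^\top Xw/n$. For $|T|\le2s$,
$$\|X_T^\top Xw\|/n\le\{(1+\delta_{2s})(1+\delta_{s^*})\}^{1/2}\|w\|\le1.1\|w\| .$$
Take $u$ from Lemma 2 with $A=S_1^*$, and take $\eta$ as in B.3. With the stated probability, Lemma 1 applies with $R=3\sigma(k/n)^{1/2}+1.1\|w\|$. Conclude by $\|\beta^t-\beta^*\|\le\|\beta^t-b\|+\|w\|$. ∎

### C.5 The conventions in Remark 1 are necessary

Let $n=pN$, and let the columns of $X$ be $\sqrt p$ times the indicators of $p$ disjoint blocks of size $N$. Then $\Phi=0$. With $s=s^*=1$, every iterate with $t\ge1$ equals $\mathcal T_1(\beta^*+\Xi)$.

First let the $\xi_i$ be independent and equal to $\pm c\sigma$ with equal probability, where $c=(2\log2)^{1/2}>1.17$. They satisfy the tail bound in Remark 1. Choose $\epsilon$ with $1+3\epsilon<c$, and let $\beta^*$ have the single nonzero entry $(1+3\epsilon)\omega$.

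As $N\to\infty$, the variables $\sqrt n\,\Xi_j$ converge to independent $N(0,c^2\sigma^2)$ variables. Letting $p\to\infty$ next, the largest null coordinate has magnitude $\{c+o(1)\}\omega$ in probability. So HTP misses the signal with probability tending to one, and its error is at least $\omega\gg\sigma/\sqrt n$. This contradicts any failure bound of the form $e^{-C_3}+p^{-C_4}$ for the oracle rate.

Second, allowing $\|\beta^*\|_0<s^*$ admits $\beta^*=0$. With the same design and $N(0,\sigma^2)$ noise, the error is $\max_j|\Xi_j|=\{1+o(1)\}\omega$ in probability, which gives the same contradiction. ∎
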